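\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newenvironment{rmk}{\medskip\noindent{\bf Remark.} }{\hfill$\diamondsuit$\medskip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\def\RR{{\mathbb R}}
\def\DD{{\mathbb D}}

\begin{document}

\title{Gravitational Instantons, Weyl Curvature,\\ and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Complete non-compact Ricci-flat $4$-manifolds have been known as {\sf gravitational instantons} since the work of Hawking \cite{hawking}. The best understood of them are hyper-K\"ahler. Yet some of the oldest examples, such as the Riemannian Kerr and Taub-bolt metrics, are not even locally K\"ahler, and neither are the more recent examples of Chen and Teo \cite{chen-teo}. What these spaces share is the weaker property of being {\em Hermitian}; for the Chen-Teo family, this was discovered by Aksteiner and Andersson \cite{akan}. They are also toric and asymptotically locally flat (ALF). Biquard and Gauduchon \cite[Theorem A]{bg} showed that these metrics, together with the reverse-oriented Taub-NUT metric, are the only toric, Hermitian, non-K\"ahler ALF gravitational instantons.

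Biquard, Gauduchon, and LeBrun \cite[Theorem A]{bgl} then proved that any Ricci-flat metric which is $C^3_1$-close to one of these is again Hermitian, whether or not it is assumed to have any symmetry. The purpose of this paper is to give a short proof of their theorem, in a slightly more general form:

\begin{main}
Let $(M,h_0)$ be a Hermitian ALF gravitational instanton with $W^+\not\equiv 0$. There is an $\varepsilon>0$ such that every Ricci-flat metric $h$ on $M$ with $\|h-h_0\|_{C^2_1}<\varepsilon$ is conformal to a complete, strictly extremal K\"ahler metric $g$, is therefore Hermitian, and admits a non-trivial Killing field $\xi$. If also $\|h-h_0\|_{C^3_1}<\infty$, then $(M,h)$ is an ALF gravitational instanton.
\end{main}

The definitions and the proof are in \S\ref{instantons}. Every metric on the Biquard-Gauduchon list has $W^+\not\equiv0$, and the $C^3_1$ norm dominates the $C^2_1$ norm, so this contains the theorem of \cite{bgl}. We make no other use of the classification in proving it, and no use of a torus action.

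\medskip

Let $\alpha\geq\beta\geq\gamma$ be the eigenvalues of the self-dual Weyl curvature $W^+:\Lambda^+\to\Lambda^+$ of $h$. By a classical result of Derdzi\'nski \cite{derd}, the real task is to show that $\beta=\gamma$. We will do so by observing that, for $h$ near $h_0$, the function
$$\frac{(\beta-\gamma)^4}{\alpha^3}$$
tends to zero at infinity, but cannot have a positive maximum. The same argument gives the following:

\begin{main}
Let $(M,h)$ be an oriented Ricci-flat $4$-manifold on which $W^+$ tends to zero at infinity. If $\beta-\gamma\leq\kappa\alpha$ everywhere, for some constant $0\leq\kappa<1$, then $\beta=\gamma$ everywhere.
\end{main}

This is proved in \S\ref{pointwise}. Since $4\det W^+=\alpha\,[\alpha^2-(\beta-\gamma)^2]$, the hypothesis is a uniform version of {\sf Wu's criterion} $\det W^+>0$.

\medskip

There are two earlier approaches to results of this kind. The first rescales the metric by $\alpha^{2/3}$ and integrates a Weitzenb\"ock formula against the top eigenform. It was introduced by LeBrun \cite{lebdet} for compact manifolds, and is the method of \cite{bgl}. There the boundary terms are controlled by estimating $\nabla\alpha$, proving that the rescaled scalar curvature is integrable, and choosing a suitable exhaustion. Catino and Dameno \cite{cd} recently sharpened this approach by means of first-order identities and a zero-capacity argument. Their result for complete Ricci-flat manifolds could replace Theorem B in the proof of Theorem A. It needs only that $\beta\leq\rho_0\alpha$ for some $\rho_0<1$, which is a weaker pinching condition than ours, but it assumes volume growth $O(R^\nu)$ and curvature decay $O(R^{-q})$ with $\nu<2+2q/3$. Our proof of Theorem B involves no rescaling and no integration, and so needs no information about volume, rates of decay, or derivatives of curvature at infinity.

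The second approach is the original one of Wu \cite{wu}, and it is the closest to ours. The idea of testing a power of the size of $W^+$ times a high power of a pinching ratio is his: he showed that $|W^+|^{1/3}[1-54(\det W^+)^2/|W^+|^6]^k$ is subharmonic for large $k$ when $M$ is compact and $\det W^+>0$. His computation is local, and Theorem B could also be extracted from it. However, it passes through a system of four partial differential inequalities for a function of $|W^+|^2$ and $\det W^+$. The new ingredient here is Proposition \ref{key}, which replaces that analysis with two exact identities, obtained from one linear substitution. A linear precedent for the favorable sign is the positivity of the Teukolsky operator, proved by Andersson, Araneda, and Dahl \cite{aad}.

\section{Wu's Criterion, Pointwise}
\label{pointwise}

All manifolds are connected and oriented. All metrics are smooth, which costs nothing, since a $C^2$ Einstein metric is analytic in harmonic coordinates \cite{dk}. We identify $1$-forms with vector fields, and write $\Delta=\nabla^a\nabla_a$, so that $\Delta f\leq0$ at a maximum of $f$.

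On a Ricci-flat $4$-manifold, the Bianchi identity gives $\delta W^+=0$, and this has the standard consequence \cite{derd}, \cite[(6.8.40)]{pr}
\begin{equation}
\label{weitz}
\nabla^a\nabla_aW^+=2|W^+|^2I-6\,W^+\circ W^+,
\end{equation}
where $|W^+|^2=\alpha^2+\beta^2+\gamma^2$. We begin by writing these two equations in an eigenframe. The resulting formulas are Derdzi\'nski's \cite{derd}; compare \cite[\S2]{wu}.

\begin{lem}
\label{frame}
On a Riemannian $4$-manifold, let $V=\sum_i\lambda_i\,\omega_i\otimes\omega_i$ satisfy $\delta V=0$, where $\omega_1,\omega_2,\omega_3$ is a smooth local orthonormal frame of $\Lambda^+$, and write $\nabla\omega_i=\sum_j\theta_{ij}\otimes\omega_j$. Then there are $1$-forms $A_{ij}=A_{ji}$, $i\neq j$, with $|A_{ij}|=|\theta_{ij}|$ and
\begin{equation}
\label{first}
d\lambda_i=\sum_{j\neq i}(\lambda_i-\lambda_j)A_{ij}.
\end{equation}
If the metric is Ricci-flat and $V=W^+$, then moreover
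\begin{equation}
\label{second}
\Delta\lambda_i=2|W^+|^2-6\lambda_i^2+2\sum_{j\neq i}(\lambda_i-\lambda_j)|A_{ij}|^2.
\end{equation}
\end{lem}

\begin{proof}
The forms $\sqrt2\,\omega_i$ define anti-commuting orthogonal almost-complex structures $J_i$. Set $A_{ij}=J_iJ_j\theta_{ij}$, which is symmetric in $i\neq j$ because $J_iJ_j$ and $\theta_{ij}$ are both skew. We have
$$\nabla V=\sum_{i,j}v_{ij}\otimes\omega_i\otimes\omega_j,\qquad v_{ii}=d\lambda_i,\qquad v_{ij}=(\lambda_i-\lambda_j)\theta_{ij}\quad(i\neq j).$$
Thus $\delta V=0$ says that $\sum_jJ_jv_{ji}=0$ for each $i$, and applying $J_i$ gives \eqref{first}. Differentiating once more,
$$(\nabla^a\nabla_aV)_{ii}=\Delta\lambda_i+2\sum_{j\neq i}\langle v_{ji},\theta_{ji}\rangle=\Delta\lambda_i-2\sum_{j\neq i}(\lambda_i-\lambda_j)|\theta_{ij}|^2,$$
so \eqref{second} is the diagonal part of \eqref{weitz}.
\end{proof}

Wherever $W^+\neq0$, we have $\alpha>0$, and can define the pinching ratio
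$$t=\frac{\beta-\gamma}{\alpha}.$$

\begin{prop}
\label{key}
Near any point of a Ricci-flat $4$-manifold at which $\alpha>\beta>\gamma$, there are a vector field $E$ and a positive function $N$ such that the operator $L=\Delta+2\nabla_E$ satisfies
\begin{align}
L\log\alpha&=3|E|^2+(t^2-3)N,\label{size}\\
L\log t&=8\alpha+(1-t^2)N.\label{shape}
\end{align}
\end{prop}

\begin{proof}
The eigenvalues $(\lambda_1,\lambda_2,\lambda_3)=(\alpha,\beta,\gamma)$ are distinct, so there is a smooth local eigenframe. Put $(A,B,C)=(A_{23},A_{13},A_{12})$, and introduce the positive functions
$$x=\beta-\gamma,\qquad y=\alpha-\gamma,\qquad z=\alpha-\beta.$$
Because $\alpha+\beta+\gamma=0$, these satisfy $y-z=x$, $y+z=3\alpha$, and $2|W^+|^2=3\alpha^2+x^2$. Lemma \ref{frame} therefore gives
\begin{align*}
dx&=2xA+yB-zC,&\Delta x&=6\alpha x+4x|A|^2+2(y|B|^2-z|C|^2),\\
d\alpha&=yB+zC,&\Delta\alpha&=x^2-3\alpha^2+2(y|B|^2+z|C|^2).
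\end{align*}
Since $y\neq z$, we can define $1$-forms $E$ and $U$ by
$$\boxed{B=E+zU,\qquad C=E+yU.}$$
Set $Q=yz|U|^2$ and $F=2yzU/\alpha$. Then $|F|^2=(9-t^2)Q$, because $4yz=9\alpha^2-x^2$, and
\begin{align*}
yB-zC&=xE,& y|B|^2-z|C|^2&=x\,(|E|^2-Q),\\
yB+zC&=\alpha\,(3E+F),& y|B|^2+z|C|^2&=\alpha\,(3|E|^2+2\langle E,F\rangle+3Q).
\end{align*}
In particular, $d\log x-E=2A$ and $d\log\alpha-E=2E+F$. Now any positive function $f$ satisfies
$$L\log f=\frac{\Delta f}{f}-|d\log f-E|^2+|E|^2.$$
Taking $f=x$ and $f=\alpha$ in turn, we obtain
\begin{align*}
L\log x&=6\alpha+4|A|^2+2|E|^2-2Q-|2A|^2+|E|^2\\
&=3|E|^2+6\alpha-2Q,\\
L\log\alpha&=(t^2-3)\alpha+6|E|^2+4\langle E,F\rangle+6Q-|2E+F|^2+|E|^2\\
&=3|E|^2+(t^2-3)(\alpha+Q).
\end{align*}
With $N=\alpha+Q>0$, the second equation is \eqref{size}, and the difference of the two is \eqref{shape}.
\end{proof}

Theorem B follows at once. In its statement, tending to zero at infinity means that $\{|W^+|\geq a\}$ is compact for every $a>0$.

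\setcounter{main}{1}
\begin{main}
\label{pinch}
Let $(M,h)$ be an oriented Ricci-flat $4$-manifold on which $W^+$ tends to zero at infinity. If $\beta-\gamma\leq\kappa\alpha$ everywhere, for some constant $0\leq\kappa<1$, then $\beta=\gamma$ everywhere.
\end{main}

\begin{proof}
Choose $n$ with $n(1-\kappa^2)\geq3$; for example, $n=4$ will do when $\kappa=1/2$. Let $\phi=\alpha t^n$ where $W^+\neq0$, and $\phi=0$ elsewhere. Since $0\leq\phi\leq\alpha$, this function is continuous and tends to zero at infinity. Unless it vanishes identically, it therefore has a positive maximum. At that point $\beta>\gamma$ and $2\beta=(t-1)\alpha<0$, so the eigenvalues are distinct, and $\phi$ is smooth nearby. Proposition \ref{key} then gives, at the maximum,
$$0\geq L\log\phi=3|E|^2+8n\alpha+\big[n(1-t^2)+t^2-3\big]N>0,$$
which is absurd. Hence $\phi\equiv0$.
\end{proof}

The passage from $\beta=\gamma$ to K\"ahler geometry is due to Derdzi\'nski \cite[Proposition 5]{derd}. We recall the argument, since Lemma \ref{frame} makes it brief.

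\begin{lem}
\label{kahler}
Let $(M,h)$ be Ricci-flat, and suppose that $W^+$ has eigenvalues $(\lambda,-\lambda/2,-\lambda/2)$, where $\lambda$ is nowhere zero and the $\lambda$-eigenbundle is trivial. Let $u$ be the real cube root of $\lambda$. Then $g=u^2h$ is an extremal K\"ahler metric with scalar curvature $s_g=6u$, the field $\xi=J\grad_gs_g$ is Killing for both $g$ and $h$, and
\begin{equation}
\label{super}
\Delta_hu=-u^4.
\end{equation}
\end{lem}

\begin{proof}
By the weighted conformal invariance of $\delta W^+=0$ \cite[(6.8.8)]{pr}, the tensor $V=u^{-1}W^+_g$ is divergence-free with respect to $g$. Its eigenvalues are $u^{-3}(\lambda,-\lambda/2,-\lambda/2)=(1,-\frac12,-\frac12)$. Thus \eqref{first}, applied to $g$ with $i=2,3$, gives $\theta_{12}=\theta_{13}=0$. The global unit eigenform $\omega_1$ is therefore parallel, and $g$ is K\"ahler. A K\"ahler form is an eigenform of $W^+_g$ with eigenvalue $s_g/6$, so $s_g=6u$.

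Since $h$ is Ricci-flat, the conformal transformation laws read
$$s_gu^3=-6\Delta_hu,\qquad(\Ric_g+2u^{-1}\Hess_gu)_0=0,$$
where the subscript $0$ denotes the trace-free part. The first is \eqref{super}. The second shows that $\Hess_gu$ is $J$-invariant, because $\Ric_g$ is. Hence $\xi$ is Killing for $g$, which is to say that $g$ is extremal. As $\xi u=0$, it is also Killing for $h$.
\end{proof}

\section{ALF Gravitational Instantons}
\label{instantons}

We adopt the asymptotic conditions and the norms of \cite{bgl}.

\begin{defn}
\label{alf}
A complete Ricci-flat $4$-manifold $(M,h)$ is an {\sf ALF gravitational instanton} if the complement of some compact set can be identified with $\RR^+\times\Sigma$, where $\Sigma$ is oriented and finitely covered by $S^2\times S^1$ or $S^3$, in such a way that
$$h=b+e,\qquad b=d\varrho^2+\varrho^2\sigma+\eta^2,\qquad|\DD^je|=O(\varrho^{-1-j})\quad(0\leq j\leq3).$$
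Here $\varrho\in\RR^+$, $\DD$ is the Levi-Civita connection of $b$, and
\begin{itemize}
\item $\eta$ is a $1$-form on $\Sigma$ with $\eta(T)=1$ and $d\eta(T,\cdot)=0$ for a vector field $T$, the pair $(T,\eta)$ being defined up to a common sign;
\item $\sigma$ is a $T$-invariant positive semi-definite symmetric $2$-tensor on $\Sigma$, with kernel $\RR T$, inducing curvature $+1$ on local leaf spaces of $T$.
\end{itemize}
\end{defn}

Given such an instanton $(M,h_0)$, let $r$ be the distance from a base point, and set
$$\|k\|_{C^m_1}=\sup_M\sum_{j=0}^m(1+r)^{j+1}|\nabla^jk|,$$
where the norm and connection are those of $h_0$. Far out on the end, $r$ and $\varrho$ are comparable. Locally, $b$ is a Riemannian submersion onto flat $\RR^3$ with geodesic fibers, and with $|\DD^jd\eta|=O(\varrho^{-2-j})$. Consequently \cite[\S1]{bg}, the curvature tensor of $h_0$ satisfies
\begin{equation}
\label{decay}
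|\mathcal R_{h_0}|=O\big((1+r)^{-3}\big).
\end{equation}

Now suppose that $h_0$ is Hermitian, with fundamental form $\omega_0$, and give $M$ the complex orientation. We use two classical facts about Hermitian Einstein $4$-manifolds. By the Riemannian Goldberg-Sachs theorem \cite{ag}, $W^+_{h_0}$ has eigenvalues $(\lambda_0,-\lambda_0/2,-\lambda_0/2)$, where $W^+_{h_0}(\omega_0)=\lambda_0\omega_0$. By \cite[Proposition 5]{derd}, $\lambda_0$ then vanishes either identically or nowhere.

We need a lower bound for $\lambda_0$ that matches \eqref{decay}. In \cite{bgl}, this comes from the toric theory of \cite{bg}, but it too follows from the maximum principle.

\begin{lem}
\label{lower}
If $(M,h_0)$ is a Hermitian ALF gravitational instanton with $W^+\not\equiv0$, then $\lambda_0\geq c\,(1+r)^{-3}$ for some constant $c>0$.
\end{lem}

\begin{proof}
Lemma \ref{kahler} applies to $h_0$, so the nowhere-zero function $u=\lambda_0^{1/3}$ satisfies $\Delta_{h_0}u<0$, and thus has no local minimum. Since $u\to0$ at infinity by \eqref{decay}, it follows that $u>0$.

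On the end, let $\psi=\varrho^{-1}+\varrho^{-3/2}$. Then $\Delta_b\psi=\psi''+2\psi'/\varrho=\frac34\varrho^{-7/2}$. Since $\DD d\varrho=\varrho\sigma$ has norm $O(\varrho^{-1})$, we also have
$$\Delta_{h_0}\psi-\Delta_b\psi=O\big(|e|\,|\DD d\psi|+|\DD e|\,|d\psi|\big)=O(\varrho^{-4}).$$
Hence $\Delta_{h_0}\psi>0$ on some region $\varrho\geq\varrho_1$. Choose $a>0$ so that $u\geq a\psi$ on the compact boundary $\varrho=\varrho_1$. The function $u-a\psi$ has no interior minimum in this region, and tends to zero at infinity, so it is non-negative there. Thus $u\geq a/\varrho$ outside a compact set, and the claim follows.
\end{proof}

We can now prove the main result.

\setcounter{main}{0}
\begin{main}
\label{open}
Let $(M,h_0)$ be a Hermitian ALF gravitational instanton with $W^+\not\equiv 0$. There is an $\varepsilon>0$ such that every Ricci-flat metric $h$ on $M$ with $\|h-h_0\|_{C^2_1}<\varepsilon$ is conformal to a complete, strictly extremal K\"ahler metric $g$, is therefore Hermitian, and admits a non-trivial Killing field $\xi$. If also $\|h-h_0\|_{C^3_1}<\infty$, then $(M,h)$ is an ALF gravitational instanton.
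\end{main}

\begin{proof}
Put $k=h-h_0$, and take $\varepsilon<\frac12$, so that $\frac12h_0\leq h\leq\frac32h_0$ and $h$ is complete. The positive square root of $h_0^{-1}h$ is $I+O(|k|)$, and identifies $\Lambda^+_h$ isometrically with $\Lambda^+_{h_0}$. With this identification, the usual formula for the difference of two curvature tensors gives, in view of \eqref{decay},
$$|W^+_h-W^+_{h_0}|\leq\mathsf C\big(|\nabla^2k|+|\nabla k|^2+|k|\,|\mathcal R_{h_0}|\big)\leq\mathsf C'\varepsilon\,(1+r)^{-3},$$
where the constants depend only on $h_0$ and the base point. By Lemma \ref{lower}, we can therefore choose $\varepsilon$ so that
\begin{equation}
\label{close}
|W^+_h-W^+_{h_0}|\leq\lambda_0/10
\end{equation}
everywhere. The eigenvalues $\alpha,\beta,\gamma$ of $W^+_h$ are then within $\lambda_0/10$ of $\lambda_0,-\lambda_0/2,-\lambda_0/2$, respectively. Hence $W^+_h$ tends to zero at infinity, and
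$$\alpha\geq\tfrac9{10}\lambda_0>0,\qquad\beta-\gamma\leq\tfrac15\lambda_0\leq\tfrac12\alpha.$$
Theorem \ref{pinch} now shows that $\beta=\gamma=-\alpha/2$.

By \eqref{close}, $\langle W^+_h\omega_0,\omega_0\rangle>0$, whereas $W^+_h$ is negative on the orthogonal complement of its $\alpha$-eigenbundle. The projection of $\omega_0$ to this line bundle is therefore nowhere zero, and trivializes it. By Lemma \ref{kahler}, $g=\alpha^{2/3}h$ is an extremal K\"ahler metric, so $h$ is Hermitian, and $\xi=J\grad_gs_g$ is a Killing field of $h$. The function $s_g=6\alpha^{1/3}$ is positive and tends to zero at infinity, so it is not constant. Thus $g$ is strictly extremal and $\xi\not\equiv0$. Lemma \ref{lower} also gives $g\geq c'(1+r)^{-2}h_0$ for some $c'>0$, and so $g$ is complete, because $\int_0^\infty dr/(1+r)=\infty$.

Finally, the difference of connections $\nabla-\DD$ satisfies $|\DD^j(\nabla-\DD)|=O(\varrho^{-2-j})$ for $j\leq2$. If $\|k\|_{C^3_1}<\infty$, it follows that $|\DD^jk|=O(\varrho^{-1-j})$ for $j\leq3$. Then $h=b+(e+k)$ satisfies Definition \ref{alf}, with the same model $b$ as $h_0$.
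\end{proof}

\section{Remarks on Rigidity}

Nothing in this section is needed above, and its conclusions are already known.

In \cite[\S4]{bgl}, Theorem \ref{open} is applied with both orientations to show that a Ricci-flat metric $C^3_1$-close to a Kerr or Taub-bolt metric is again Kerr or Taub-bolt. As is also pointed out there, M.~Li's theorem \cite{li} that Hermitian non-K\"ahler ALF instantons are toric extends this conclusion to all four families of \cite{bg}, which are distinguished by their diffeomorphism types. We have not changed these deductions. For the corresponding infinitesimal statement, see Andersson and Araneda \cite{aa}.

Proposition \ref{key} also simplifies the compact case. For an Einstein metric of scalar curvature $s$, the right-hand side of \eqref{second} acquires the extra term $s\lambda_i/2$. This adds $s/2$ to both $L\log x$ and $L\log\alpha$, and so leaves \eqref{shape} unchanged. If $M$ is compact and $\det W^+>0$, then $t$ is a continuous function with $0\leq t<1$, and \eqref{shape} forbids it to have a positive maximum. Thus $\beta=\gamma$, which is the main step in Wu's theorem \cite{wu}.

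\end{document}
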